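# Algebraic equivalence and generic hypersurface sections

Claude

*Autonomous unpublished manuscript*

Totaro [**13**] used complex cobordism to find a torsion cycle of codimension 3, on a variety of dimension 15, which is homologically but not algebraically trivial. His paper closes with two problems. The first is whether such a cycle survives on hypersurface sections, even after its topological invariants have died.

This is part of a conjecture of Nori [**10**], p. 368, [**11**]. Let $Y$ be a very general hypersurface of high degree in a smooth projective variety $X$. Then $CH^iX\otimes\mathbf Q\to CH^iY\otimes\mathbf Q$ should be injective for $i\le\dim Y$, and bijective for $i<\dim Y$. Totaro suggested that the second statement also holds with integer coefficients.

In this paper we prove the injectivity statement modulo algebraic equivalence in several settings. In each case below, a cycle of codimension $i<\dim X$ which is rationally equivalent to 0 on the generic hypersurface $Y$ is algebraically equivalent to 0 on $X$.

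1. $X$ is any affine variety and $Y$ has degree at least $i+1$. This holds with integer coefficients. It follows that $CH^iX/N\to CH^iY/N$ is an isomorphism for every $N>0$ (section 2).
2. $X$ is any smooth projective variety and $Y$ is the union of $2i+2$ generic hypersurfaces of degree at least $i+1$. Here restriction is taken in the motivic cohomology of $Y$ (section 3).
3. $X$ is any smooth hypersurface in projective space and $Y$ is a smooth section of degree at least $i+1$ (section 4).
4. $X$ is any smooth complex projective variety of dimension at least 6, $i=3$, and $Y$ is a smooth section of degree $8e$ with $e\ge3$ (section 4).

The last three statements use rational coefficients. The first three hold in every characteristic. Over $\overline{\mathbf F}_p$ they give injectivity on rational Chow groups outright. For a smooth section of an arbitrary projective variety, we show that the kernel consists of multiples of the hyperplane class, up to algebraic equivalence. We also answer Totaro's second problem: his cycle map is not well defined on Bloch's 2-equivalence.

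These results fall short of Nori's conjecture. They do not cover smooth sections of all projective varieties in all codimensions. Except over $\overline{\mathbf F}_p$, they say nothing about algebraically trivial cycles. Finally, the integral statement concerns $Y$ over its field of definition, whereas Totaro's integral conjecture concerns the algebraic closure of that field.

The main earlier result is Nori's connectivity theorem [**10**], made effective by Paranjape [**11**]. In characteristic zero it shows that a cycle survives on $Y$ when it has a nonzero Hodge-theoretic invariant; see also Green and Müller-Stach [**6**] and Voisin [**15**]. Friedlander [**4**] studied a Lefschetz statement for the Griffiths group by means of Lawson homology. Our arguments do not require the cycle to be detected by any cohomology theory. As far as I know, they are the first general results of that kind in codimension at least 3.

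The idea of degenerating $Y$ to a reducible hypersurface comes from Griffiths and Harris's proof of the Noether-Lefschetz theorem [**7**]. A rational equivalence on the generic hypersurface has poles along an unknown divisor in the parameter space, and the original cycle is a sum of residues. Modulo algebraic equivalence, a residue may be evaluated at any point of its polar divisor. In the affine case we choose a point where the residue has moved off to infinity, or else apply induction. In the projective case we use a reciprocity law to push the residues into higher and higher codimension. The linear algebra involved is a Koszul argument, as it is in Nori's proof.

**1. Algebraic equivalence and change of field.** Throughout, $k$ is an algebraically closed field. We write $A_jX$ for the group of $j$-cycles on a $k$-scheme $X$ of finite type modulo algebraic equivalence, and $A^iX$ when we index by codimension. These groups have a right exact localization sequence [**5**], Example 10.3.4. The kernel of $CH_jX\to A_jX$ is a quotient of a sum of groups of $k$-points of Jacobians. It is therefore divisible, and it is torsion if $k=\overline{\mathbf F}_p$.

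Chow groups do not change under a purely transcendental extension of the ground field. Under an algebraic extension, the kernel is torsion.

Let $E$ be a finitely generated extension of $k$, and choose a smooth connected $k$-variety $S$ with function field $E$. Given a cycle on $X_E$, take its closure in $X\times S$ and restrict to the fiber over a closed point. Up to algebraic equivalence, the result does not depend on the point [**5**], section 10.3. This defines a homomorphism
$$\mathrm{cl}:CH_j(X_E)\to A_jX.$$

**Lemma 1.1** *The map* $\mathrm{cl}$ *is compatible with extension of $E$, and it kills every cycle which is algebraically trivial over $\overline E$. Pushforward along a finite extension $E'/E$ multiplies it by $[E':E]$.*

*Suppose that $S$ is a projective variety with function field $E$, that $y\in CH_{j+\dim S}(X\times S)$, and that $\theta$ is a product of $\dim S$ base-point-free divisor classes on $S$. Then the pushforward of $\theta y$ to $X$ has class $(\deg\theta)\,\mathrm{cl}(y_E)$ in $A_jX$.*

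**Proof.** For the first paragraph, spread out the cycles, equivalences and field extensions over a variety, and restrict to a general closed point. For the last statement, represent $\theta$ by general divisors. They meet in a zero-cycle lying in the open set over which $S$ is smooth and the components of $y$ are flat. QED

Let $V$ be a finite-dimensional space of sections which generates a line bundle on a scheme $Z$ over a field $E$. The *generic member* of $V$ is the zero scheme $Y\subset Z_{E(V)}$ of the generic section. Restriction to $Y$ means intersection with this divisor.

Suppose that $k$ is uncountable and that a given cycle vanishes on a very general member. Then it vanishes on the geometric generic member, and so a positive multiple of it vanishes on $Y$.

**Lemma 1.2** *The map $CH_jZ\to CH_{j-1}Y$ is surjective. If $\alpha$ is in its kernel, then $\alpha$ restricts to 0 on the zero scheme of every $f_0\in V\otimes E'$, for every extension field $E'$ of $E$.*

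**Proof.** The universal zero scheme in $Z\times V$ is a vector bundle over $Z$, and $Y$ is its generic fiber over $V$. This proves surjectivity.

Let $f$ be a generic section over $E'$, and consider the zero scheme of $f_0+\epsilon f$ in $Z_{E'(V)}\times\mathbf A^1$. The restriction of $\alpha$ vanishes on the generic fiber over $\mathbf A^1$. So it is supported on finitely many fibers, and its intersection with the principal divisor $\epsilon=0$ vanishes. That intersection is the restriction of $\alpha$ to $f_0=0$, over a purely transcendental extension of $E'$. QED

**2. Affine varieties.** In this section all coefficients are integers. Let $V_m$ be the affine space of polynomials of degree at most $m$ on $\mathbf A^n$.

**Theorem 2.1** *Let $X\subset\mathbf A^n_k$ be a locally closed subscheme of dimension at most $i+j$, where $i\ge0$ and $j\ge1$. Let $Y$ be the generic member of $V_m$ on $X$, where $m\ge i+1$. Then every element of the kernel of $CH_jX\to CH_{j-1}Y$ is algebraically equivalent to 0.*

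Some condition on the degree is necessary. A smooth affine quadric of dimension 4 has $A^2=\mathbf Z$, but $CH^2$ of its geometric generic hyperplane section is 0.

**Proof.** We use induction on $i$, for all algebraically closed fields at once. Suppose that $i=0$. Since $j\ge1$, the $j$-dimensional components of $X$ meet $Y$ in distinct components of dimension $j-1$, and so the kernel is 0.

Now let $i\ge1$, and let $\alpha$ be in the kernel. Put $V=V_1\times V_{m-1}$ and $F=k(V)$, and let $(l,g)$ be the universal pair of polynomials. Let $\mathcal H$ and $\mathcal G$ be the divisors $l=0$ and $g=0$ in $X\times V$. We write $H_E$ and $G_E$ for their fibers over a field $E$.

We first move $\alpha$ away from $H_F\cup G_F$. By Lemma 1.2, $\alpha$ vanishes on the hypersurface $lg=t$ over $F(t)$. This hypersurface is the generic fiber of $lg:X_F\to\mathbf A^1_F$. So $\alpha_F$ is represented by a cycle lying in finitely many closed fibers of that map. The components in the fiber over 0 lie in $H_F$ or in $G_F$. By Lemma 1.2, every class on $H_F$ is restricted from $X_F$. Its pushforward to $X_F$ is then 0, because $H_F$ is principal. The same applies to $G_F$. Thus $\alpha_F$ is represented by a cycle disjoint from $H_F\cup G_F$.

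Let $W$ be the closure of this cycle in $X\times V$. Its class is the pullback of $\alpha$, since the Chow groups of $X\times V$ and of $X_F$ are both those of $X$. The cycles $W\cdot\mathcal H$ and $W\cdot\mathcal G$ do not dominate $V$. For each prime divisor $D\subset V$, their fibers over the generic point of $D$ give classes
$$z_D\in CH_j(H_{k(D)}),\qquad z'_D\in CH_j(G_{k(D)}).$$
By [**5**], Corollary 2.4.2, we have $(W\cdot\mathcal H)\cdot\mathcal G=(W\cdot\mathcal G)\cdot\mathcal H$ in the Chow group of $|W|\cap\mathcal H\cap\mathcal G$. Near the generic point of $D$, this set lies over $D$. Hence
$$z_D\cdot G=z'_D\cdot H\quad\text{in }CH_{j-1}(H_{k(D)}\cap G_{k(D)}).\tag{1}$$

Write $V=\mathbf A^1\times V'$, where the first coordinate is the constant term $l_0$ of $l$. The projection $\mathcal H\to X\times V'$ is an isomorphism. So over $k(V')$, the cycle $W\cdot\mathcal H$ represents $\alpha$. It is the sum of the pushforwards of the $z_D$, for those $D$ which dominate $V'$. Lemma 1.1 gives
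$$\alpha=\sum_D\,[k(D):k(V')]\;\mathrm{cl}(z_D)\quad\text{in }A_jX,$$
where $z_D$ is viewed as a cycle on $X_{k(D)}$. We show that every $\mathrm{cl}(z_D)$ is 0. There are two cases.

Suppose first that $D$ dominates $V_1$. Write $V_1=\mathbf A^1\times V_1'$, and let $S$ be the normalization of the closure of $D$ in $\mathbf P^1\times V_1'\times\overline V_{m-1}$. Here $\overline V_{m-1}$ is a projective compactification. Then $S$ maps onto $\mathbf P^1\times V_1'$. The locus $l_0=\infty$ is a nonempty divisor in the normal variety $S$, and so it contains a smooth closed point of $S$. Near that point the closure of $H_{k(D)}$ satisfies the equation $1+(l-l_0)/l_0=0$. Its fiber over the point is therefore empty, and $\mathrm{cl}(z_D)=0$.

Otherwise $D=D_1\times V_{m-1}$ for a prime divisor $D_1\subset V_1$. Put $E=k(D_1)$, so that $k(D)=E(V_{m-1})$. Then $z_D$ comes from a class $z\in CH_j(H_E)$. By Lemma 1.2, $z'_D=\beta\cdot G$ for some $\beta\in CH_{j+1}(X_E)$. Equation (1) says that
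$$u=z-\beta\cdot H\in CH_j(H_E)$$
vanishes on the generic member of $V_{m-1}$ on $H_E$.

The affine-linear functions vanishing on a given subvariety of positive dimension have codimension at least 2 in $V_1$. Hence $\dim H_E\le i+j-1$. By induction, $u$ is algebraically trivial over $\overline E$. The class $\beta\cdot H$ pushes forward to 0 on $X_E$. So again $\mathrm{cl}(z_D)=0$. QED

**Corollary 2.2** *In the situation of Theorem 2.1, $CH_jX/N\to CH_{j-1}Y/N$ is an isomorphism for every positive integer $N$. If $k=\overline{\mathbf F}_p$, then $CH_jX\otimes\mathbf Q\to CH_{j-1}Y\otimes\mathbf Q$ is also an isomorphism.*

**Proof.** The map is surjective by Lemma 1.2. So a class which becomes divisible by $N$ on $Y$ is the sum of a multiple of $N$ and an element of the kernel. Elements of the kernel are algebraically trivial. They are therefore divisible in $CH_jX$, and they are torsion if $k=\overline{\mathbf F}_p$. QED

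**3. Normal crossing divisors.** In this section and the next, all groups have rational coefficients.

Let $X$ be a smooth variety of dimension $d$, with a morphism to $\mathbf P^n$, $n\ge1$. Let $P$ be the projective space of hypersurfaces of degree $s\ge1$ in $\mathbf P^n$, and put $T=P^M$. Let $\mathcal H_a\subset X\times T$ be the pullback of the $a$th universal hypersurface. Its class is $\eta+h_a$, where $\eta$ comes from $X$ and $h_a$ is the hyperplane class of the $a$th factor of $T$.

For $I\subset\{1,\ldots,M\}$, put $\mathcal H_I=\bigcap_{a\in I}\mathcal H_a$, with $\mathcal H_\emptyset=X\times T$. Each $\mathcal H_I$ is a fiber product of projective bundles over $X$, and so it is smooth. We write $H_{I,t}$ for its fiber over $t\in T$.

Fix $i$, and fix a resolution of the motivic complex $\mathbf Q(i)$ which is K-injective with injective terms on the big Zariski site of smooth $k$-schemes. For a locally closed subset $Z\subset T$, let $C_Z(I)$ be the resulting complex of cochains on $\mathcal H_I$ with supports over $Z$. These complexes form a cubical diagram as $I$ varies.

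We use the comparison of motivic cohomology with higher Chow groups [**9**], Theorem 19.1, and the localization theorem [**2**]. They show that $C_Z(I)$ has no cohomology above degree $2i$. In degree $2i$ its cohomology is the Chow group $CH^i_Z\mathcal H_I$ of cycles on $\mathcal H_I|_Z$ which have codimension $i$ in $\mathcal H_I$.

Let $R_Z$ be the total complex of the cube, with $C_Z(I)$ shifted up by $|I|$. Put
$$K_Z^q=\bigoplus_{|I|=q}CH^i_Z\mathcal H_I,$$
with differential $\delta$ the alternating sum of the restriction maps. Truncating each $C_Z(I)$ at degree $2i$ and mapping it to its top cohomology gives an edge map
$$\varepsilon:H^{2i+q}(R_Z)\to H^q(K_Z).$$

Omit the term $I=\emptyset$ and pass to the limit over nonempty open subsets of $T$. The resulting total complex computes, by definition, the motivic cohomology of the *generic union* $Y=H_1\cup\cdots\cup H_M$. For a divisor with simple normal crossings, this is the usual description by Mayer-Vietoris. Thus $\alpha\in CH^iX$ vanishes on $Y$ exactly when $\alpha=\varepsilon(w)$ for some $w\in H^{2i}(R_U)$, with $U\subset T$ open and nonempty. This happens, for example, if the map $Y\to X$ factors through a smooth $k$-scheme on which $\alpha$ is 0.

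**Proposition 3.1** *Suppose that $\alpha\in CH^iX$ vanishes on the generic union, and that $M\ge2r$. Let $T_0\subset T$ be an open set whose complement has codimension greater than $r$. Then $\alpha$ is algebraically equivalent to a linear combination of cycles, each lying in some $H_{I,t}$ with $|I|=r$ and $t\in T_0(k)$.*

**Proof.** Let $N\subset A^iX$ be the subspace spanned by such cycles. Let $D\subset\mathbf Q^M$ be the subspace where the coordinates add up to 0, and let $\iota_a$ denote contraction with the $a$th coordinate. For $\lambda=\sum\lambda_Ie_I\in\bigwedge^q\mathbf Q^M$ and $x=(x_I)\in K^q_Z$, define
$$\langle\lambda,x\rangle=\sum_I\lambda_I\,x_I\in CH_*(X\times Z),$$
where each $x_I$ is pushed forward to $X\times Z$. We take the signs in $\delta$ to be those of the contractions. The projection formula gives
$$\langle\mu,\delta x\rangle=\sum_a(\eta+h_a)\langle\iota_a\mu,x\rangle .$$
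If $\mu\in\bigwedge^{q+1}D$, then $\sum_a\iota_a\mu=0$, and so $\eta$ drops out:
$$\langle\mu,\delta x\rangle=\sum_a h_a\,\langle\iota_a\mu,x\rangle.\tag{2}$$

Let $S\subset T$ be a closed subvariety of codimension $q\le r$, let $Z\subset S$ be a proper closed subset, and let $w\in H^{2i+q}(R_{S-Z})$. For $\lambda\in\bigwedge^qD$, the class $\langle\lambda,\varepsilon(w)\rangle$ restricts to a cycle of codimension $i$ on $X_{k(S)}$. By (2) its class does not depend on the cocycle representing $\varepsilon(w)$, since the $h_a$ vanish at the generic point of $S$. Applying $\mathrm{cl}$, we obtain
$$\phi_\lambda(w)\in A^iX.$$
We claim that all these classes lie in $N$. For $q=0$ and $\lambda=1$, this is the proposition.

The proof is by descending induction on $q$. If $q=r$, a general closed point of $S$ lies in $T_0$, and the claim holds by the definition of $N$. So let $q<r$. We may enlarge $Z$ so that it has pure codimension 1 in $S$. Consider the boundary class $\partial w\in H^{2i+q+1}(R_Z)$.

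There is a short exact sequence of cubical diagrams
$$0\to C_Z\to C_S\to C_{S-Z}\to0.$$
It remains exact after truncation at degree $2i$, because $H^{2i+1}(C_Z(I))=0$. Lift a cocycle representing $w$ to the truncated total complex for $S$. The differential of the lift represents $\partial w$. Passing to top cohomology gives elements $\overline w\in K^q_S$ and $v\in K_Z^{q+1}$. Here $\overline w$ extends a representative of $\varepsilon(w)$, the cocycle $v$ represents $\varepsilon(\partial w)$, and $\delta\overline w$ is the image of $v$ in $K^{q+1}_S$.

Let $\theta$ be a monomial of degree $\dim S-1$ in the $h_a$. Apply (2) to $x=\overline w$, multiply by $\theta$, and push forward to $X$. Lemma 1.1 gives the reciprocity law
$$\sum_{S'}\deg_{S'}(\theta)\,\phi_\mu(\partial w|_{S'})=\sum_a\deg_S(\theta h_a)\,\phi_{\iota_a\mu}(w).\tag{3}$$
On the left, $S'$ runs over the components of $Z$, and $\partial w$ is restricted to a dense open subset of $S'$. The left side is in $N$ by induction. Hence $\phi_\lambda(w)\in N$ whenever $\lambda$ is the contraction of an element of $\bigwedge^{q+1}D$ with the linear form
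$$c_\theta=(\deg_S(\theta h_1),\ldots,\deg_S(\theta h_M)).$$

It remains to show that these contractions span $\bigwedge^qD$. Put $p=\dim P$. Choose a monomial $\theta_0=\prod h_a^{n_a}$ of degree $\dim S$ with $\deg_S\theta_0>0$. We have $n_a\le p$ and $\sum(p-n_a)=q$. So the set $J$ of indices with $n_a=p$ has at least $M-q$ elements.

For $b\in J$, take $\theta=\theta_0/h_b$. The $b$th coordinate of $c_\theta$ is positive. Its other coordinates in $J$ vanish, because $h_a^{p+1}=0$. The forms $c_\theta$ therefore span a space of dimension at least $M-q$. Their restrictions to $D$ span a space of dimension at least $M-q-1$, which is at least $q+1$ since $M\ge2r$.

Choose a basis of $D^*$ whose first $q+1$ members lie in this span, and let $d_1,d_2,\ldots$ be the dual basis of $D$. An exterior monomial $\lambda$ of degree $q$ omits some $d_b$ with $b\le q+1$. Then $\lambda$ is the contraction of $d_b\wedge\lambda$ with the $b$th dual basis vector. QED

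**Theorem 3.2** *Let $X\subset\mathbf P^n_k$ be a smooth projective variety, and let $i<\dim X$. Let $Y$ be the generic union of $M\ge2i+2$ hypersurface sections of degree $s\ge i+1$. Then the kernel of*
$$CH^iX\to H^{2i}(Y,\mathbf Q(i))$$
*consists of algebraically trivial cycles. If $k=\overline{\mathbf F}_p$, the map is injective.*

**Proof.** Put $d=\dim X$. Let $T_0$ be the open set where every $H_{I,t}$ with $|I|\le i+1$ has dimension $d-|I|$.

Any $s+1$ points impose independent conditions on forms of degree $s$. So the forms vanishing on a given subvariety of positive dimension have codimension at least $s+1$. Since $i<d$, we can apply this to the hypersurfaces one at a time. It follows that $T-T_0$ has codimension at least $s+1>i+1$.

Now use Proposition 3.1 with $r=i+1$. A cycle of dimension $d-i$ lying in a scheme of dimension $d-i-1$ is 0. QED

Here is a consequence stated with ordinary Chow groups only.

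**Corollary 3.3** *With the same notation, let $U$ be an open set of hypersurfaces of degree $Ms$ which contains at least one union of hyperplanes. If $\alpha\in CH^iX$ vanishes on the universal hypersurface section over $U$, then $\alpha$ is algebraically trivial.*

**Proof.** The universal hypersurface section is smooth over $k$. The inverse image of $U$ under multiplication of forms is a nonempty open subset of $T$. So the generic union maps to the universal section over $U$. QED

**4. Smooth hypersurfaces in a projective variety.** Let $X\subset\mathbf P^n_k$ be smooth and projective of dimension $d$, with hyperplane class $H$. If $\alpha$ vanishes on the generic hypersurface section of some degree, then $H\alpha=0$, by pushing forward to $X$.

**Theorem 4.1** *Let $i<d$, and suppose that $\alpha\in CH^iX$ vanishes on the generic hypersurface section of degree $m\ge i+1$. Then $\alpha=H\beta$ in $A^iX$ for some $\beta$. Moreover, $\alpha$ is algebraically trivial in each of the following cases:*

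*(a) $X$ is a hypersurface in $\mathbf P^{d+1}$;*

*(b) $2i\le d$, and the Griffiths group of $X$ in codimension $i-1$ is torsion.*

**Proof.** Let $G$ be the generic hyperplane section of $X$, defined over a field $E$. Apply Theorem 2.1 to the affine variety $(X-G)_{\overline E}$. By localization, $\alpha$ is algebraically equivalent over $\overline E$ to a cycle $\gamma$ on $G_{\overline E}$.

The cycle $\gamma$ is defined over a finite extension $E'$ of $E$. Push it forward to $G$ and divide by $[E':E]$. By Lemma 1.1, this does not change its class in $A^iX$. By Lemma 1.2, the resulting cycle on $G$ is the restriction of a class $\beta$ on $X$. Hence $\alpha=H\beta$ in $A^iX$.

In case (a), let $\nu:X\to\mathbf P^{d+1}$ be the inclusion. Then $(\deg X)H\beta=\nu^*\nu_*\beta$ is a multiple of $H^i$. Since $H\alpha=0$ and $i<d$, the multiple is 0.

In case (b), $H^2\beta$ is homologically trivial. So is $\beta$, by the hard Lefschetz theorem, and then $\beta$ is algebraically trivial. QED

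In particular, for a smooth hypersurface $X$ over $\overline{\mathbf F}_p$, the map $CH^iX\to CH^iY$ is injective whenever $i\le\dim Y$ and $m\ge i+1$.

In codimension 3 we can treat arbitrary varieties, by applying Proposition 3.1 to a projection onto the plane.

**Theorem 4.2** *Let $X$ be a smooth complex projective variety of dimension $d\ge6$. Suppose that $\alpha\in CH^3X$ vanishes on the generic hypersurface section of degree $8e$, where $e\ge3$. Then $\alpha$ is algebraically trivial.*

**Proof.** Choose a general net in $|eH|$. Its base locus $B$ is smooth of codimension 3, and the net defines a morphism $\pi:X^0=X-B\to\mathbf P^2$. We first show that $\alpha|_{X^0}$ vanishes on the inverse image of the generic union of four conics.

Let $q_1,\ldots,q_4$ be generic quadratic forms on $\mathbf P^2$, and let $F$ be the field generated by their coefficients. Define $Z\subset X^0_F\times\mathbf A^1$ by the equation
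$$q_1q_2q_3q_4=t\,x_0^8.$$
No two of the conics meet on the line $x_0=0$. It follows that $Z$ is the generic fiber of a smooth complex scheme. Indeed, where $x_0\ne0$ we can differentiate in $t$, and elsewhere in the coefficients of the unique $q_a$ which vanishes.

The fiber of $Z$ over $t=0$ is $H_1+\cdots+H_4$, where $H_a=\{q_a=0\}$. By Lemma 1.2, $\alpha$ vanishes on the generic fiber of $Z\to\mathbf A^1$. After removing finitely many fibers with $t\neq0$, the class $\alpha$ is therefore supported on the $H_a$. Using Lemma 1.2 again, we can write
$$\alpha=\sum_a[H_a]\cdot\beta_a,\qquad\beta_a\in CH^2X^0.$$
The symmetric group $S_4$ acts on $Z$ by permuting the $q_a$, and we may assume that it preserves the set of removed fibers. Averaging gives $\alpha=(\sum[H_a])\cdot\beta$ for a single class $\beta$. This is 0, because $\sum H_a$ is the divisor of $t$.

Thus $\alpha$ vanishes on a neighborhood of the special fiber, and hence on the generic union. To pass from forms to conics, pull back along a general rational section of the projection from the space of forms to $T=P^4$.

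Pairs of conics with a common component have codimension greater than 2. So we can apply Proposition 3.1 with $M=4$ and $r=2$. It shows that $\alpha|_{X^0}$ is algebraically equivalent to a cycle lying in finitely many fibers of $\pi$. Each fiber, together with $B$, is the base locus $\Phi$ of a pencil in the net. By localization, $\alpha$ is algebraically equivalent on $X$ to a sum of Weil divisors $u$ on finitely many such $\Phi$.

We check that every $\Phi$ has isolated singularities. Sections of $eH$ separate first-order jets at any two points, because $e\ge3$. So the members of $|eH|$ with two marked singular points form a family of dimension $\dim|eH|-2$. It follows that the members with infinitely many singular points have codimension at least 4, and the net avoids them. Also, the dual variety is irreducible and is not a hyperplane, so its intersection with a general net contains no line. Each pencil in the net therefore has finitely many singular members, each with finitely many singular points. Every singular point of $\Phi$ is one of these points.

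Thus $\Phi$ is a local complete intersection of dimension $d-2\ge4$ with isolated singularities. By Grothendieck [**8**], Exposé XI, Corollaire 3.14, a local complete intersection which is factorial in codimension at most 3 is locally factorial. So $u$ is a Cartier divisor.

By the Lefschetz theorem, the class of $u$ comes from $H^2(X,\mathbf Q)$. That class has type $(1,1)$, as one sees by restricting to the smooth variety $B$. So there is a divisor class $\Delta$ on $X$ such that $u-\Delta|_\Phi$ is numerically trivial, and hence algebraically trivial with rational coefficients. Adding up, we obtain $\alpha=H^2\Delta$ in $A^3X$, for some divisor class $\Delta$.

Finally, $H\alpha=0$ gives $H^{d-1}\Delta=H^{d-2}\Delta^2=0$. By the Hodge index theorem, $\Delta$ is numerically trivial. So $\Delta$, and with it $\alpha$, is algebraically trivial. QED

**5. Further comments. Remark 1.** To extend Theorem 4.2 to all codimensions, one would like to pass from the generic smooth hypersurface to the generic union of section 3. The difficulty is that the total space $f_1\cdots f_M=tc$ is singular where $t$, $c$, and two of the $f_a$ vanish. On an affine variety we can take $c=1$, and over the plane this locus is empty for general choices. I do not know how to remove its contribution in general.

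Totaro's integral conjecture presents a separate difficulty. A torsion class which is nonzero on the generic hypersurface, by Theorem 2.1, might still vanish after a finite extension of the ground field.

**Remark 2.** Following Bloch [**1**], a $j$-cycle is called 2-equivalent to 0 if it is homologous to 0 on a closed algebraic subset of dimension $j+2$ containing it. Totaro proved that his cycle map to $MU^*X\otimes_{MU^*}\mathbf Z$ kills such a cycle when the subset can be replaced by a smooth variety mapping properly to $X$. He left the general case open [**13**], section 8.

In fact, his own example shows that the map is not well defined on 2-equivalence. We use the Bloch-Kato conjecture, proved by Rost and Voevodsky [**14**]. It implies that a torsion class in the integral cohomology of a smooth complex variety vanishes on a dense Zariski open set [**3**], Théorème 3.1. Schreieder [**12**] has used this fact in the same way to study the coniveau of torsion cycles.

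Let $X$ and $\alpha$ be as in [**13**], Theorem 7.2. Thus $X$ has dimension 15, and $H^5(X,\mathbf Z)$ is finite. The cycle $\alpha$ has dimension 12, is homologically trivial, and satisfies $2\alpha=0$. Its class in $MU^6X\otimes_{MU^*}\mathbf Z$ is nonzero.

Choose a closed subset $W$ of dimension 13 which contains $\alpha$ and on which $2\alpha$ is rationally equivalent to 0. The class of $\alpha$ in $H^6_W(X,\mathbf Z)$ is the boundary of some $\gamma\in H^5(X-W,\mathbf Z)$. Then $2\gamma$ comes from $H^5(X,\mathbf Z)$, and so $\gamma$ is torsion. Hence $\gamma$ vanishes outside a divisor $S\supset W$. It follows that the class of $\alpha$ is 0 in $H^6_S(X,\mathbf Z)=H_{24}(S,\mathbf Z)$. Since $\dim S=14$, the cycle $\alpha$ is 2-equivalent to 0.
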